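\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defs}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\St}{\mathrm{St}}
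\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Noetherianity and the Nullstellensatz]{Noetherianity and the Nullstellensatz for symmetric projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prime ideals of commutative symmetric graded algebras, also known as twisted commutative algebras, are studied over an arbitrary noetherian ring. The symmetric projective scheme of a finitely generated algebra is proven to be a noetherian space whenever the algebra has exponential growth or is generated in degrees at most two. With no restriction on growth or degrees, every closed point is shown to be given by multilinear forms on a super vector space or on an object of a higher Verlinde category. The affine Nullstellensatz, known in characteristic zero, is shown to hold under exponential growth and to fail in general in every positive characteristic.
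\end{abstract}

\maketitle

\section{Introduction}

Projective geometry rests on two theorems of Hilbert. A closed subset of projective space is cut out by finitely many equations, and a system of equations is determined, up to radical, by its solutions. Garkusha~\cite{Ga} has associated a symmetric projective scheme $\Proj^\Sigma E$ with every commutative symmetric graded algebra $E$, that is, with every commutative algebra in symmetric sequences of modules over a commutative ring $k=E_0$. He showed that this space is spectral when $E$ is finitely $\Sigma$-generated. This leaves open whether it is noetherian and what its points are. We address both questions in positive and mixed characteristic.

The same algebras are known as twisted commutative algebras~\cite{SS}. Over a field of characteristic zero both questions were answered by Snowden~\cite{Sn}, building on Draisma's theorem~\cite{Dr}: the spectrum is noetherian, and radical ideals are detected by tensors on super vector spaces. Some algebras generated in degree two are even known to be noetherian~\cite{NSS}. These results go through the equivalence between symmetric sequences and polynomial functors, which breaks down in characteristic $p$. Draisma's theorem itself holds over any noetherian ring~\cite{BDD}, but it only sees the primes that come from tensors on ordinary vector spaces. In characteristic $p$ there is an infinite tower of further sources of primes, the higher Verlinde categories
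\[
\Ver_p\subset\Ver_{p^2}\subset\Ver_{p^3}\subset\cdots
\]
of Benson, Etingof and Ostrik~\cite{BEO} and Coulembier~\cite{Co1}. All of them already occur for a single bilinear form (Example~\ref{tl}). Their relation to prime ideals of the group algebra of the infinite symmetric group is studied in~\cite{Co2,Co3}.

Write $\Spec^\Sigma E$ for the space of all prime $\Sigma$-ideals of $E$. It contains $\Proj^\Sigma E$ as an open subset. Say that $E$ has \emph{exponential growth} if, for some $c$, each $k$-module $E_n$ is generated by at most $c^n$ elements. Our main result reads as follows.

\begin{mainthm}[Noetherianity]\label{A}
Let $k$ be a noetherian ring and let $E$ be $\Sigma$-generated by finitely many homogeneous elements. Suppose that each generator of degree at least three generates a subalgebra of exponential growth. Then $\Spec^\Sigma E$ and $\Proj^\Sigma E$ are noetherian spaces.
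\end{mainthm}

The theorem covers all finitely $\Sigma$-generated algebras of exponential growth, and all algebras finitely $\Sigma$-generated in degrees at most two. For these, radical ideals satisfy the ascending chain condition, and every closed subset is cut out by finitely many equations and has finitely many irreducible components. We do not settle whether the hypothesis on the generators of degree at least three can be removed.

We turn to the points. For an object $X$ of a symmetric tensor category, the multilinear forms on $X$ constitute a commutative symmetric graded algebra without zero divisors,
\[
\cc F(X)=\bigoplus_{n\geq0}\Hom(X^{\otimes n},\one).
\]
A \emph{Verlinde point} of $E$ is a homomorphism $E\to\cc F(X)$, where $X$ lies in $\sVec$ or in some $\Ver_{p^n}$ over an algebraically closed field. Its kernel is a \emph{Verlinde prime}. The next theorem has no hypothesis on the generators.

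\begin{mainthm}[Projective Nullstellensatz]\label{B}
Let $E$ be finitely $\Sigma$-generated over a commutative ring $k$.
\begin{enumerate}
\item A prime $P$ is a Verlinde prime if and only if the rank of $(E/P)_n$ over $k/P_0$ grows at most exponentially.
\item Every closed point of $\Proj^\Sigma E$ is a Verlinde prime. Moreover, $E_n=0$ for all large $n$ if and only if every Verlinde point kills $E_{\geq1}$.
\end{enumerate}
\end{mainthm}

By analogy with~\cite{Sn} one expects Verlinde points to detect all radical ideals. This is true only in part.

\begin{mainthm}[Affine Nullstellensatz]\label{C}
\leavevmode
\begin{enumerate}
\item Let $E$ be as in Theorem~\ref{A}. If $E$ has exponential growth, or if $2$ is invertible in $k$, then every prime of $E$ is an intersection of Verlinde primes.
\item Let $k$ be a field of characteristic $p>0$ and let $C_p\subset\Sigma_p$ be cyclic of order $p$. Let $E$ be generated by $\eta\in E_1$ and $\theta\in E_p$ subject to the single relation
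\[
\sum_{\sigma\in C_p}\sigma\theta=\eta^p.
\]
Then $\eta$ is not nilpotent, but it vanishes at every Verlinde point.
\end{enumerate}
\end{mainthm}

For $p=2$ the algebra in (2) is generated in degrees at most two. So the hypothesis on $2$ in (1) is needed, and Theorem~\ref{A} applies to spectra that Verlinde points do not detect.

The proofs have three main steps. First, a form of Cramer's rule attaches a tensor category of moderate growth to each prime of exponential growth. We compress this category into a finite one. We then apply the finite case of the Benson--Etingof--Ostrik conjecture, proven in~\cite{CF,OA}, which is our principal external input. Second, we control all the categories $\Ver_{p^n}$ at once. An object of bounded size involves boundedly many $p$-adic digits, and the digits beyond a long gap can be replaced by an ordinary vector space. Third, we show that bilinear forms of infinite rank satisfy no unexpected equations.

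Several ideas are borrowed. The compression follows the strategy of~\cite{CEO}. The combination of ultraproducts with derivations is modelled on~\cite{ESS}, and the shift of an algebra is used as in~\cite{Dr,Sn}.

Section~\ref{domains} embeds every domain in an algebra of multilinear forms. Section~\ref{rank} studies forms of finite rank, and Section~\ref{verl} realizes them in Verlinde categories. Section~\ref{bounded} proves noetherianity for points of bounded rank. Section~\ref{contr} deals with bilinear forms of infinite rank. Theorem~\ref{A} is proven in Section~\ref{noeth}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{null}. The facts about $\Ver_{p^n}$ that we use are listed in Appendix~\ref{app} as (V1)--(V5).

Throughout, $K$ denotes an algebraically closed field. A \emph{tensor category} over $K$ is a $K$-linear abelian rigid symmetric monoidal category with $\End(\one)=K$ in which every object $X$ has finite length $\ell(X)$. It has \emph{moderate growth} if $\ell(X^{\otimes n})$ grows at most exponentially for each $X$. Tensor functors are linear, exact and symmetric monoidal, hence faithful. An object is \emph{trivial} if it is a direct sum of copies of $\one$.

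\section{Prime ideals and geometric domains}\label{domains}

Unless an ambient category is named, \emph{algebra} means commutative symmetric graded ring, \emph{ideal} means $\Sigma$-ideal, and elements are homogeneous. A \emph{domain} is an algebra whose zero ideal is prime.

An element of degree $n$ has $n$ \emph{slots}, which are permuted by $\Sigma_n$. Given a partition of $[n]=\{1,\ldots,n\}$ into subsets and elements of the corresponding degrees, we may form their product \emph{placed} on these subsets, the slots of each factor being taken in increasing order. Commutativity says that the order of the factors is immaterial. A free algebra has a basis consisting of the placed products of permuted generators.

As in~\cite[Section~7]{Ga}, a multiplicatively closed set of elements not containing $0$ is disjoint from some prime, namely from any ideal that is maximal among those disjoint from it.

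Let $\cc U$ be a non-principal ultrafilter on $\bb N$; the words ``almost all'' refer to $\cc U$. For a sequence of primes $P_i$, let $\lim P_i$ be the prime spanned by the elements lying in almost all $P_i$.

\begin{lemma}\label{criterion}
A subspace $Z\subset\Spec^\Sigma E$ is noetherian if and only if for every sequence $P_i\in Z$ one has $\lim P_j\subset P_i$ for almost all $i$.
\end{lemma}

\begin{proof}
Put $P=\lim P_j$. If $Z$ is noetherian, then $Z\setminus V(P)$ is covered by finitely many sets $D(f)$ with $f\in P$, and almost all $P_i$ contain these elements $f$. Conversely, let $Z_1\supsetneq Z_2\supsetneq\cdots$ be closed in $Z$. Choose $P_i\in Z_i\setminus Z_{i+1}$ and an element $f_i\notin P_i$ vanishing on $Z_{i+1}$. Every $f_i$ lies in $P$, so no $P_i$ contains $P$.
\end{proof}

\begin{defs}
An algebra $R$ is a \emph{geometric domain} over $K$ if $R_0=K$ and all multiplication maps $R_m\otimes_KR_n\to R_{m+n}$ are injective. An \emph{extension} of $R$ is an embedding into a geometric domain $R'$ over a field $K'\supset K$.
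\end{defs}

\begin{lemma}\label{disjoint}
For every extension the map $R\otimes_KK'\to R'$ is injective.
\end{lemma}

\begin{proof}
In a geometric domain, elements $x_1,\ldots,x_s$ of the same degree are linearly independent if and only if $\sum_\sigma\sgn(\sigma)x_{\sigma(1)}\cdots x_{\sigma(s)}\neq0$.
\end{proof}

\begin{defs}
A \emph{tensor field} over $K$ is a closed symmetric monoidal Grothendieck category whose unit is simple and has endomorphism ring $K$. Its internal Hom is denoted by $[-,-]$.
\end{defs}

The ind-completion of a tensor category is an example. In a tensor field, morphisms $f_1,\ldots,f_s:A\to\one$ are linearly independent if and only if they define an epimorphism $A\to\one^s$. A tensor product of epimorphisms is an epimorphism. Hence the map
\begin{equation}\label{inj}
\Hom(A,\one)\otimes_K\Hom(B,\one)\longrightarrow\Hom(A\otimes B,\one)
\end{equation}
is injective, and $\cc F(Y)=\bigoplus_n\Hom(Y^{\otimes n},\one)$ is a geometric domain for every object $Y$. An epimorphism $Y\to N$ gives an embedding $\cc F(N)\subset\cc F(Y)$.

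The following localization is a version of the generic category used in~\cite{NSS}.

\begin{proposition}\label{fractions}
Let $\cc M$ be a closed symmetric monoidal Grothendieck category with flat generators. Suppose that $\one\neq0$ and that the product of two non-zero subobjects of $\one$ is non-zero. Then there is an exact symmetric monoidal functor from $\cc M$ to a tensor field which kills no non-zero morphism with target $\one$.
\end{proposition}

\begin{proof}
Let $\cc T_0$ consist of the objects $M$ such that $I\otimes M\to M$ vanishes for some non-zero $I\subset\one$. It is closed under subquotients and under tensoring with any object. Let $\cc T$ be the localizing subcategory that it generates, and $q$ the quotient functor. Then $\cc T$ is closed under tensoring with flat objects. So if $q(f)$ is invertible, then so is $q(f\otimes P)$ for flat $P$, and therefore so is $q(f\otimes M)$ for every $M$, by taking a flat presentation. By~\cite{Day}, the category $\cc M/\cc T$ is closed symmetric monoidal and $q$ is monoidal.

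By hypothesis $\one$ has no non-zero subobject in $\cc T_0$, hence none in $\cc T$. Also $\one/I\in\cc T$ whenever $I\neq0$. Thus $q(\one)$ is simple, and $q$ takes non-zero morphisms to $\one$ to epimorphisms. Let $K_0=\End(q(\one))$ and let $K$ be its algebraic closure. Subobjects of $K\otimes_{K_0}q(\one)$ correspond to $K_0$-subspaces of $K$. So the modules over this algebra form a tensor field over $K$, and we compose $q$ with extension of scalars.
\end{proof}

\begin{corollary}\label{embed}
Every domain $E$ embeds in $\cc F(Y)$ for an object $Y$ of a tensor field.
\end{corollary}

\begin{proof}
The generators $F_nE=(F_1E)^{\otimes n}$ of the module category $\Gr^\Sigma E$ are flat, and $\Hom(F_nE,E)=E_n$~\cite[Section~4]{Ga}. Take for $Y$ the image of $F_1E$.
\end{proof}

\section{Elements of finite rank}\label{rank}

In this section we work in a tensor field over $K$. An \emph{identity of degree $e$} of an object $M$ is a non-zero element of $K\Sigma_e$ that acts as zero on $M^{\otimes e}$. An object is \emph{moderate} if it is dualizable and has an identity. The left radical of a pairing $b:A\otimes B\to\one$ is the kernel of $A\to[B,\one]$, and similarly for the right radical.

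\begin{lemma}[Cramer's rule]\label{cramer}
Suppose $b^{\otimes e}:A^{\otimes e}\otimes B^{\otimes e}\to\one$ vanishes after composition with a non-zero $u\in K\Sigma_e$ acting on $A^{\otimes e}$. Then $b$ induces a duality between the quotients of $A$ and $B$ by the radicals, and these quotients have identities of degree $e$.
\end{lemma}

\begin{proof}
We may assume that both radicals are zero. It suffices to prove that $b$ is a duality, so we may take $e$ minimal. After multiplying $u$ by a permutation we have $u=u_0+u_1$, where $0\neq u_0\in K\Sigma_{e-1}$ and $u_1$ is a combination of permutations moving $e$. Put
\[
U=A^{\otimes e-1}\otimes B^{\otimes e-1},\qquad
\varepsilon=b^{\otimes e-1}\circ u_0:U\to\one .
\]
By minimality $\varepsilon\neq0$, so $\varepsilon$ is an epimorphism. A permutation moving $e$ pairs the last copy of $A$ with a copy of $B$ in $U$, and the last copy of $B$ with a copy of $A$ in $U$. The hypothesis therefore takes the form
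\[
(b\otimes b)(1_A\otimes\gamma\otimes1_B)=b\,(1_A\otimes\varepsilon\otimes1_B)
\]
for some $\gamma:U\to B\otimes A$. As the radicals vanish,
\[
(b\otimes1_A)(1_A\otimes\gamma)=1_A\otimes\varepsilon,\qquad
(1_B\otimes b)(\gamma\otimes1_B)=\varepsilon\otimes1_B.
\]
Computing $(1\otimes b\otimes1)(\gamma\otimes\gamma)$ in two ways gives $\gamma\otimes\varepsilon=\varepsilon\otimes\gamma$. Restricting to $\Ker\varepsilon\otimes U$, we see that $\gamma$ kills $\Ker\varepsilon$. So $\gamma=\gamma'\varepsilon$, and the last display says that $\gamma'$ is a coevaluation for $b$.
\end{proof}

Let $\beta_n(M)$ be the dimension of the image of $K\Sigma_n$ in $\End(M^{\otimes n})$. Then
\begin{equation}\label{beta}
\beta_n(M\otimes N)\leq\beta_n(M)\beta_n(N),\qquad
\beta_n(M\oplus N)\leq\sum_a\binom na^2\beta_a(M)\beta_{n-a}(N).
\end{equation}
The second inequality holds because $(M\oplus N)^{\otimes n}$ is the sum of the objects induced from the $M^{\otimes a}\otimes N^{\otimes n-a}$.

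\begin{lemma}\label{mt}
If $M$ has an identity of degree $e$, then $\beta_n(M)\leq c^n$ with $c$ depending only on $e$.
\end{lemma}

\begin{proof}
Let $\pi$ be the lexicographically largest permutation occurring in the identity. If $\sigma\in\Sigma_n$ contains the pattern $\pi$, then a two-sided translate of the identity expresses the action of $\sigma$ through lexicographically smaller permutations. So $\beta_n(M)$ is at most the number of permutations avoiding $\pi$. This number is exponentially bounded by the theorem of Marcus and Tardos~\cite{MT}.
\end{proof}

\begin{proposition}\label{moderate}
The moderate objects form a Serre subcategory, which is a tensor category of moderate growth. A moderate object with an identity of degree $e$ has length less than $e$.
\end{proposition}

\begin{proof}
Duals of moderate objects are moderate. So are direct sums and tensor products, by~\eqref{beta} and Lemma~\ref{mt}.

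Let $M$ be moderate and $N\subset M$. The pairing $N\otimes M^*\to\one$ has zero left radical. By Lemma~\ref{cramer}, $N$ is moderate and $M^*\to N^*$ is an epimorphism. Apply this to its kernel $N^\perp\subset M^*$. We obtain an epimorphism $M\to(N^\perp)^*$ with kernel $[N^*,\one]=N$. So $M/N$ is moderate.

In particular, subquotients of $M$ are flat. Suppose $M$ has a filtration with non-zero layers $M_1,\ldots,M_e$. Then $M_1\otimes\cdots\otimes M_e\neq0$, since all evaluations $M_i^*\otimes M_i\to\one$ are epimorphisms. The sum of the $e!$ reorderings of this product is an equivariant subquotient of $M^{\otimes e}$, on which $K\Sigma_e$ acts faithfully. This proves the bound on length. Since $\beta_n(M^{\otimes j})\leq c^{jn}<n!$ for $n\geq3c^j$, it follows that $\ell(M^{\otimes j})\leq3c^j$.

Finally, let $0\to M'\to M\xrightarrow{\pi}M''\to0$ be exact with $M',M''$ moderate. Pull back $M\otimes M''^*\to M''\otimes M''^*$ along the coevaluation. This gives an epimorphism $\varepsilon:U\to\one$ and a morphism $s:U\otimes M''\to M$ with $\pi s=\varepsilon\otimes1$. The morphism $\varepsilon\otimes1-s(1\otimes\pi):U\otimes M\to M'$ restricts to $\varepsilon\otimes1$ on $U\otimes M'$. Hence $[M,\one]\to M'^*$ is an epimorphism, and its kernel is $M''^*$. By the snake lemma $[M,\one]\otimes Z\to[M,Z]$ is invertible for every $Z$, so $M$ is dualizable. The length of $(M\otimes M^*)^{\otimes n}$ is the same as for $M'\oplus M''$, so it is exponentially bounded. It bounds $\dim\End(M^{\otimes n})$, and therefore $M$ has an identity.
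\end{proof}

For modules over a simple commutative algebra, a related rigidity statement is proven in~\cite{CS} in the presence of a suitable fibre functor.

\begin{defs}
Let $x$ be an element of positive degree in a geometric domain. For each slot of $x$, the group $\Sigma_e$ permutes the $e$ copies of this slot in $x^e$. The slot has \emph{rank at most $e$} if some non-zero element of $K\Sigma_e$ kills $x^e$ under this action. The element $x$ has rank at most $e$ if all its slots do.
\end{defs}

By Lemma~\ref{disjoint} rank is unchanged by extensions. Elements of degree one have rank at most two. The two slots of an element of degree two have the same rank, because the diagonal action of $\Sigma_e$ fixes $x^e$.

\begin{corollary}\label{quotient}
Finitely many elements of $\cc F(Y)$ have finite rank if and only if they lie in $\cc F(N)$ for a moderate quotient $N$ of $Y$. If their ranks are at most $e$, then $N$ can be chosen with $\ell(N\otimes N)$ bounded in terms of $e$ and the sum of their degrees.
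\end{corollary}

\begin{proof}
Each slot of a form of degree $d$ defines a pairing $Y\otimes Y^{\otimes d-1}\to\one$. If the slot has rank at most $e$, then by Lemma~\ref{cramer} the quotient of $Y$ by the left radical is moderate, with an identity of degree $e$. Let $N$ be the image of $Y$ in the direct sum of all these quotients. The forms descend to $N$, and the bound follows from~\eqref{beta}, Lemma~\ref{mt} and Proposition~\ref{moderate}. The converse is clear.
\end{proof}

Thus the elements of finite rank and of a given degree in a geometric domain form a subrepresentation.

\begin{lemma}\label{perturb}
Let $Y_0\subset Y$ with $Y/Y_0$ moderate, and let $z\in\cc F(Y)_2$. If $z|_{Y_0}$ has finite rank, then so has $z$.
\end{lemma}

\begin{proof}
There is $Y_1\subset Y_0$ with $Y_0/Y_1$ moderate such that $z$ vanishes on $Y_1\otimes Y_0$. Then $z$ induces a morphism $Y_1\to(Y/Y_0)^*$. Its kernel $Y_2$ lies in the left radical of $z$, and $Y/Y_2$ is moderate by Proposition~\ref{moderate}.
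\end{proof}

\section{Verlinde points}\label{verl}

By Deligne's theorem~\cite{De2}, a finitely generated tensor category of moderate growth in characteristic zero has a tensor functor to $\sVec$. By~\cite{CF,OA}, a \emph{finite} tensor category in characteristic $p$ has a tensor functor to some $\Ver_{p^n}$. We need the following consequence of the latter result.

\begin{proposition}\label{fibre}
Let $\cc C$ be a finitely generated tensor category of moderate growth over a field $K$ of characteristic $p$. Then $\cc C$ has a tensor functor to some $\Ver_{p^n}$ over an algebraically closed extension of $K$.
\end{proposition}

\begin{proof}
An \emph{extension} of $\cc C$ will mean a tensor functor to a tensor category of moderate growth over an algebraically closed extension field. It suffices to find an extension with finite target.

\emph{Step 1.} Every object $M$ of $\cc C$ has an identity, which persists in every extension. By Proposition~\ref{moderate}, the colimit of a chain of extensions is an extension, and $\dim\Hom(M,\one)$ is bounded over all extensions. This dimension cannot decrease. Well-order the objects, maximize the dimension for each in turn, and repeat the procedure countably many times. We get an extension $\cc D$ such that no further extension increases $\dim\Hom(M,\one)$ for any $M\in\cc D$. Denote its ground field by $K$ again, and let $M^\circ\subset M$ be the common kernel of all morphisms $M\to\one$.

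We claim that \emph{every commutative algebra $A$ in $\Ind\cc D$ whose zero ideal is prime is a trivial object}. Apply Proposition~\ref{fractions} to the category of $A$-modules. The moderate objects of the resulting tensor field form an extension of $\cc D$. Let $M\subset A$ have finite length. The image of $A\otimes M\to A$ in this extension is a linear combination of morphisms $M\to\one$ coming from $\cc D$, so it kills $M^\circ$. Thus $A\otimes M^\circ\to A$ is zero. Hence $M^\circ=0$ and $M$ is trivial.

\emph{Step 2.} We show that $L^{\otimes2}\cong\one$ for every invertible $L\in\cc D$, and that $\dim\Ext^1_{\cc D}(\one,\one)\leq1$. The first assertion is the claim for $A=\bigoplus_{j\geq0}L^{\otimes2j}$.

If the second fails, there is an exact sequence $0\to\one\xrightarrow{\eta}M\to W\to0$ with $W=K^2$ which splits over no line of $W$. The object $M^{\otimes2}$ has a $\Sigma_2$-stable filtration with layers $\one$, $W\otimes K\Sigma_2$ and $W^{\otimes2}$. The coinvariants of the middle layer survive in $\Sym^2M$, as one sees by applying the norm map. So the only possible loss of length in $\Sym^2M$ is that of $\eta^2$, through a connecting map $\delta:H_1(\Sigma_2,W^{\otimes2})\to\one$. The source of $\delta$ is zero for odd $p$ and is the Frobenius twist of $W$ for $p=2$. By naturality there is a line in $W$ whose preimage $N\subset M$ satisfies $\ell(\Sym^2N)=3$.

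Then $\Lambda=\Ker(N^{\otimes2}\to\Sym^2N)$ is isomorphic to $\one$. The exact sequences
\[
\Sym^{j-1}N\otimes\Lambda\to\Sym^jN\otimes N\to\Sym^{j+1}N\to0
\]
show that $\ell(\Sym^jN)$ is a convex function of $j$, hence at least $j+1$. The natural filtration of $\Sym^jN$ has $j+1$ layers, each a quotient of $\one$. So $\eta^j\neq0$ for all $j$, and some prime of $\Sym N$ does not contain $\eta$. The quotient by this prime is a trivial object. Therefore $\eta:\one\to N$ splits, a contradiction.

\emph{Step 3.} Let $\cc E\subset\cc D$ be the tensor subcategory generated by the image of $\cc C$. Let $O=\int^{M\in\cc E}M^*\otimes M$ be the coordinate ring of its fundamental group. This is a commutative Hopf algebra in $\Ind\cc E$, and its category of comodules in $\cc E$ is $\cc E\boxtimes\cc E$~\cite[Section~8]{De1}. As $\cc E$ is finitely generated, $O$ is generated by a subobject $M$ of finite length. By the claim $M^\circ$ lies in every prime, so it generates a nilpotent ideal. The quotient is an ordinary finitely generated $K$-algebra. Hence $O$ has a finitely generated nilpotent ideal $\mathfrak n$ with $O/\mathfrak n=K[H]$, where $H$ is a reduced affine algebraic group. The points of $H$ are the tensor automorphisms of the identity functor of $\cc E$, so $H$ is commutative.

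Suppose $\dim H>0$. Then $H$ surjects onto a group $H'$ equal to $\bb G_m$ or $\bb G_a$. Let $t\in K[H]$ be the coordinate of $H'$. For an ideal $I$ of square zero in a commutative algebra $A$, the connecting map $\Hom(\one,A/I)\to\Ext^1(\one,I)$ is a derivation, so it kills $p$th powers. Therefore some $t^{p^a}$ lifts to $\tilde t\in\Hom(\one,O)$. This element is group-like, respectively primitive, up to a nilpotent error, and the error disappears on raising $\tilde t$ to a further power of $p$. We obtain an embedding of Hopf algebras $K[H']\to O$, and so a fully faithful tensor functor $\Rep H'\to\cc E\boxtimes\cc E$. Then $\cc E\boxtimes\cc E$ has an invertible object of infinite order, or has $\Ext^1(\one,\one)$ of infinite dimension. Simple objects of $\cc E\boxtimes\cc E$ are external products, and the K\"unneth formula computes its $\Ext^1(\one,\one)$. Both alternatives thus contradict Step~2.

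So $H$ is finite and $O$ has finite length. Write $\cc E$ as the category of finite-dimensional comodules over a coalgebra $C$. The bicomodule $C$ corresponds to $\int^MM^*\boxtimes M$, which is taken to $O$ by an exact faithful functor. Hence $C$ is finite-dimensional and $\cc E$ is finite.
\end{proof}

\begin{corollary}\label{points}
Let $B$ be a $K$-subalgebra of a geometric domain over $K$, generated by finitely many elements of finite rank. Then $B$ has an injective $K$-linear Verlinde point.
\end{corollary}

\begin{proof}
By Corollaries~\ref{embed} and~\ref{quotient} we have $B\subset\cc F(N)$ with $N$ moderate. Apply Deligne's theorem or Proposition~\ref{fibre} to the tensor category generated by $N$.
\end{proof}

\section{Points of bounded rank}\label{bounded}

In this section $k$ is noetherian, and $F$ is the free $k$-algebra on finitely many generators of degrees between $1$ and $d$. Fix $e\geq1$. A homomorphism from $F$ to a geometric domain has \emph{rank at most $e$} if the images of all the generators do. Let $Z_e\subset\Spec^\Sigma F$ be the set of kernels of such homomorphisms. Our aim is to show that $Z_e$ is noetherian.

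By Corollary~\ref{points} each prime in $Z_e$ is the kernel of a Verlinde point $F\to\cc F(X)$ of rank at most $e$. By Corollary~\ref{quotient} there is an integer $c=c(F,e)$ such that for any such point we may assume
\begin{equation}\label{size}
\ell(X)\leq\ell(X\otimes X)\leq c.
\end{equation}

\begin{lemma}\label{level}
The kernels of the points of rank at most $e$ with $X\in\sVec$ form a noetherian subspace of $Z_e$. The same is true for $X\in\Ver_{p^m}$, with $p$ and $m$ fixed. In both cases the ground field may vary.
\end{lemma}

\begin{proof}
By~\eqref{size} and (V2), $X$ is a quotient of $X_0=K^{c|c}$, respectively of $X_0=\Psi T$ for a fixed tilting module $T$ defined over $\bb F_p$. We have $\cc F(X_0)=H\otimes K$, where $H$ is an algebra over $\bb Z$, respectively $\bb F_p$, which does not depend on $K$ and whose components are free of finite rank. Homomorphisms $F\to H\otimes K$ are the $K$-points of a finite-dimensional affine space $\bb A$ over $k$, respectively $k/pk$. Killing a given element of $F$ is a closed condition on $\bb A$. So taking kernels is a continuous map $\bb A\to\Spec^\Sigma F$, and its image is noetherian.
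\end{proof}

No single level accounts for all of $Z_e$.

\begin{example}\label{tl}
The algebra of $SL_2$-invariant multilinear forms on $V=K^2$ is generated by the symplectic form. In characteristic $p$ the kernels of its homomorphisms to $\cc F(\Psi V)$, for $\Psi V\in\Ver_{p^n}$ and $n\geq1$, form an infinite strictly descending chain, by (V2). Thus $Z_e$ can have infinite Krull dimension.
\end{example}

Let $\cc S\subset\Ver_{p^n}$ be a tensor subcategory. Call an integer $\kappa\leq(p-1)p^{n-1}$ \emph{admissible} for $\cc S$ if $L_a\notin\cc S$ for $0<a<\kappa$.

\begin{lemma}\label{hom}
Let $\kappa$ be admissible, let $M$ be an $SL_2$-module with weights less than $\kappa$, and let $N\in\cc S$. Then
\[
\Hom(\Psi M\otimes N,\one)=\Hom_{SL_2}(M,K)\otimes\Hom(N,\one).
\]
\end{lemma}

\begin{proof}
By (V3), the image of a morphism $\Psi M\to N^*$ is $\Psi M'$ for a quotient $M'$ of $M$. No composition factor of $M'$ is killed by $\Psi$, and their images lie in $\cc S$. So they are all trivial. The trivial $SL_2$-module has no self-extensions, and hence $M'$ is trivial.
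\end{proof}

\begin{lemma}\label{lift}
Let $Q$ be the kernel of a point $F\to\cc F(X)$ of rank at most $e$, and let $D\geq de$. Suppose $X$ is a quotient of $\Psi T\otimes P$, where $P\in\cc S$ and $T$ is tilting with weights less than $\kappa/D$ for an admissible $\kappa$. Then there is a point of rank at most $e$ on an object of $\cc S$ whose kernel is contained in $Q$ and agrees with $Q$ in degrees at most $D$.
\end{lemma}

\begin{proof}
Consider the algebra $H=\bigoplus_j\Hom_{SL_2}(T^{\otimes j},K)\otimes\Hom(P^{\otimes j},\one)$. By Lemma~\ref{hom} the homomorphism $H\to\cc F(\Psi T\otimes P)$ is bijective in degrees at most $D$. Since $F$ is free, the given point lifts to $F\to H$. The kernel of the lift lies in $Q$ and agrees with it in degrees at most $D$. The equations expressing the bound on rank have degree at most $de$, so they hold in $H$. Finally, forgetting the action of $SL_2$ embeds $H$ in $\cc F(P^{\oplus\dim T})$.
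\end{proof}

We now produce such presentations of $X$. Write $a=\sum_{j=1}^na_jp^{n-j}$ in base $p$. We say that \emph{depth $j$ occurs} in $X\in\Ver_{p^n}$ if $a_j\neq0$ for some composition factor $L_a$ of $X$. By (V4) this does not change when $n$ is increased.

\begin{proposition}\label{gap}
Let $m\geq1$, $g\geq3$ and $s=n-m-g\geq0$. Let $\cc S\subset\Ver_{p^n}$ be the Serre subcategory generated by $\Ver_{p^m}$. Suppose that no depth $j$ with $m<j\leq m+g$ occurs in $X$. Then $X$ is a quotient of $\Psi T\otimes P$, where $P\in\cc S$ and $T$ is tilting with weights less than $3p^s$.
\end{proposition}

\begin{proof}
The category $\cc S$ is a finite tensor subcategory, and $p^{n-m}$ is admissible for it. Put $t=n-m-1$. We first show that
\begin{equation}\label{ext}
\Ext^1(\Psi\Delta(b),N)=0\qquad\text{for }0<b<p^t\text{ and }N\in\cc S.
\end{equation}
Let $j=p^t-1-b$. The tilting module $V^{\otimes j}\otimes\St_t$ has weights less than $p^{n-m}$, and its Weyl factors are the $\Delta(b+2i)$ with multiplicities $\binom ji$. So it surjects onto $\Delta(b)$, and the kernel $C$ has a Weyl filtration without $\Delta(0)$. Thus $\Hom_{SL_2}(C,K)=0$, and $\Hom(\Psi C,N)=0$ by Lemma~\ref{hom}. The group in~\eqref{ext} therefore embeds in
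\[
\Ext^1\bigl(\Psi(V^{\otimes j}),\Psi\St_t\otimes N\bigr).
\]
By (V4), all composition factors $L_a$ of $\Psi\St_t\otimes N$ have $a\equiv-1\pmod{p^t}$. Those of $\Psi(V^{\otimes j})$ have $0\leq a<p^t-1$. So the two objects lie in different sums of blocks by (V3), and~\eqref{ext} follows.

If $N$ is injective in $\cc S$, then~\eqref{ext} also holds for $b=0$, because $\cc S$ is closed under extensions. For such $N$ we conclude that $\Ext^1(\Psi T',N)=0$ for every tilting module $T'$ with weights less than $p^t$.

The composition factors of $X$ have the form $L_a\otimes N$ with $a<p^s$ and $N\in\cc S$ simple. Let $P$ be a projective generator of $\cc S$. Choose a direct sum $T$ of modules $L(a)\otimes\St_s\otimes\St_s$, with $a<p^s$, such that $\Psi T\otimes P$ surjects onto the head of $X$. By (V1), $T$ is tilting, and so is $T\otimes L(a)$ for $a<p^s$. The weights of the latter are less than $4p^s\leq p^t$. Since $P^*\otimes N$ is injective in $\cc S$, we get
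\[
\Ext^1(\Psi T\otimes P,L_a\otimes N)=\Ext^1\bigl(\Psi(T\otimes L(a)),P^*\otimes N\bigr)=0.
\]
Hence the surjection onto the head lifts to $X$, and the lift is surjective.
\end{proof}

\begin{theorem}\label{uniform}
The space $Z_e$ is noetherian.
\end{theorem}

\begin{proof}
Let $Q_i\in Z_e$ be a sequence. We shall find a noetherian subspace $Z'$ with the following property: for each $D\geq de$ and almost all $i$, some $Q_i'\in Z'$ is contained in $Q_i$ and agrees with it in degrees at most $D$. This suffices. Indeed, for each $i$ use the largest $D\leq i$ for which $Q_i'$ exists. These values of $D$ tend to infinity along $\cc U$, so $\lim Q_j=\lim Q'_j$. By Lemma~\ref{criterion} this prime lies in $Q_i'\subset Q_i$ for almost all $i$, and the same lemma finishes the proof.

Realize $Q_i$ by a Verlinde point of rank at most $e$ on an object $X_i$ satisfying~\eqref{size}. If almost all $X_i$ lie in $\sVec$, take $Q_i'=Q_i$ and use Lemma~\ref{level}. Otherwise we may assume $X_i\in\Ver_{p_i^{n_i}}$. There are two cases.

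\emph{Case 1: $p_i=p$ for almost all $i$.} By (V4), (V5) and~\eqref{size}, at most $1+\log_2c$ depths occur in each composition factor of $X_i$. So the number of depths occurring in $X_i$ is bounded independently of $i$. In particular, only finitely many depths occur in almost all $X_i$. Let $m\geq1$ bound them. Given $D$, choose $g\geq3$ with $p^g\geq3D$. For almost all $i$ no depth $j$ with $m<j\leq m+g$ occurs in $X_i$. Increase $n_i$ if necessary, and apply Proposition~\ref{gap} and then Lemma~\ref{lift} with $\kappa=p^{n_i-m}$. This yields $Q_i'$ as the kernel of a point on an object of $\cc S$. By (V4) we have $\cc S\subset\Ver_{p^{m+1}}$. As $m$ does not depend on $D$, Lemma~\ref{level} provides $Z'$.

\emph{Case 2: $p_i\to\infty$ along $\cc U$.} Given $D$, consider an index $i$ with $p=p_i\geq(c+2)D+2$, and put $n=n_i$. By (V5) and~\eqref{size}, each composition factor of $X_i$ is $L_a$ or $L_a\otimes\Pi$ with $a<cp^{n-1}$. The module $L(a)\otimes\St_{n-1}\otimes\St_{n-1}$ is tilting, its weights are less than $(c+2)p^{n-1}$, and its image under $\Psi$ is projective and surjects onto $L_a$. So $X_i$ is a quotient of $\Psi T\otimes(\one\oplus\Pi)$, where $T$ is a sum of such modules. Apply Lemma~\ref{lift} with $\cc S=\sVec$ and $\kappa=(p-2)p^{n-1}$. Again Lemma~\ref{level} provides $Z'$.
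\end{proof}

\section{Contractions and bilinear forms}\label{contr}

Let $R$ be a geometric domain over $K$. Its \emph{shift} is the algebra $\widehat R$ with
\[
\widehat R_n=\bigoplus_{m\geq0}(R_{m+n})_{\Sigma_m},
\]
where coinvariants are taken in the first $m$ slots. To multiply two classes, multiply representatives and move the two groups of coinvariant slots to the front. The summands with $m=0$ form a copy of $R$. For $x\in R_n$ and $I\subset[n]$, let $\partial_Ix\in\widehat R_{n-|I|}$ be the class of $x$ with the slots in $I$ moved to the front.

\begin{defs}
A \emph{contraction} of $R$ is an extension $R\subset R'$ together with $K$-linear maps $\partial:R_n\to R'_{n-1}$, $n\geq1$, which are equivariant in the last $n-1$ slots and satisfy $\partial(xy)=\partial(x)y$ whenever $\deg x\geq1$.
\end{defs}

One should think of $\partial$ as inserting a vector into the first slot. Any other slot is contracted by first moving it to the front. Contractions with values in $R'$ form a vector space over $R_0'$. By Corollary~\ref{embed}, a prime $Q$ of $\widehat R$ with $Q\cap R=0$ gives a contraction, namely $\partial_{\{1\}}$ modulo $Q$.

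\begin{lemma}\label{killed}
Let $y\in R_n$. If $\partial_{\{1\}}y$ lies in every prime $Q$ of $\widehat R$ with $Q\cap R=0$, then the first slot of $y$ has finite rank. This applies in particular if every contraction kills $y$.
\end{lemma}

\begin{proof}
The multiplicative set generated by $\partial_{\{1\}}y$ and the non-zero elements of $R$ must contain zero. So $(\partial_{\{1\}}y)^lh=0$ for some $l\geq1$ and some non-zero $h\in R$. The symmetrizer $u=\sum_{\sigma\in\Sigma_l}\sigma$ of the $l$ first slots factors through the coinvariants. Hence $(uy^l)h=0$ in $R$, and $uy^l=0$.
\end{proof}

Say that $z_1,\ldots,z_t\in R_2$ have \emph{infinite joint rank} if no non-trivial linear combination of them has finite rank. This property persists in extensions. Indeed, by Lemma~\ref{disjoint} the condition $u\cdot(\sum a_lz_l)^e=0$ is a system of polynomial equations over $K$ in $a$ and $u$. If it has a solution with $a\neq0$ and $u\neq0$ over a larger field, then it has one over $K$.

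The next lemma is a variant of Amitsur's lemma on locally linearly dependent operators~\cite{Am}.

\begin{lemma}\label{amitsur}
Let $z_1,\ldots,z_t$ have infinite joint rank, and let $\mathbf u$ be a finite linearly independent family in $R_1$. Then there is a contraction for which $\mathbf u,\partial z_1,\ldots,\partial z_t$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose not. Let $s$ be minimal such that $\mathbf u,\partial z_1,\ldots,\partial z_s$ are dependent for every contraction. Choose $\partial_0:R\to R'$ such that the family $\mathbf v=(\mathbf u,\partial_0z_1,\ldots,\partial_0z_{s-1})$ is independent. There are $a_l\in R_0'$, with $a_s=1$, such that $\sum_{l\leq s}a_l\partial_0z_l$ lies in the span of $\mathbf u$. Put $z=\sum_{l\leq s}a_lz_l\in R'_2$.

Let $\partial:R'\to R''$ be any contraction. For each $\lambda\in R_0''$ the map $\partial_0+\lambda\partial$ is a contraction of $R$. So for $\lambda\neq0$ the family
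\[
\mathbf u,\quad(\partial_0+\lambda\partial)z_1,\ \ldots,\ (\partial_0+\lambda\partial)z_{s-1},\quad\partial z
\]
is dependent. It is then dependent for $\lambda=0$ as well, which means that $\partial z$ lies in the span of $\mathbf v$.

Write $\mathbf v=(v_1,\ldots,v_q)$. Let $y$ be obtained from $zv_1\cdots v_q$ by antisymmetrizing all slots except the first. Every contraction of $R'$ kills $y$, so the first slot of $y$ has finite rank by Lemma~\ref{killed}. Embed $R'$ in some $\cc F(Y)$, and let $Y_0$ be the common kernel of the $v_i$. Then $Y/Y_0\cong\one^q$. Restricting the first two slots of $y$ to $Y_0$ gives $z|_{Y_0}\otimes\omega$, where $\omega\neq0$ is the antisymmetrization of $v_1\cdots v_q$. By~\eqref{inj}, $z|_{Y_0}$ has finite rank. By Lemma~\ref{perturb} so has $z$, a contradiction.
\end{proof}

A \emph{matching} $\mu$ on $[n]$ will mean a set of disjoint pairs in $[n]$, each labelled by an element of $[t]$. Let $z_\mu$ be the product in which $z_l$ is placed on each pair labelled $l$. In an expression $b_\mu z_\mu$ the element $b_\mu$ is placed on the remaining slots. Let $\tau$ be the generator of $\Sigma_2$.

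\begin{proposition}\label{independent}
Let $B\subset R$ be the $K$-subalgebra generated by finitely many elements of finite rank. Suppose $z_1,\ldots,z_t$ have infinite joint rank and each $\tau z_l$ lies in $B_2+\sum_jKz_j$. If $\sum_\mu b_\mu z_\mu=0$ with $b_\mu\in B$, then all $b_\mu$ are zero.
\end{proposition}

\begin{proof}
Suppose not, and let $m$ be the largest number of pairs in a matching with $b_\mu\neq0$. Choose a counterexample, among all geometric domains, with $m$ minimal. Clearly $m\geq1$.

We first remove $B$. We may assume that $R=\cc F(Y)$ and $B\subset\cc F(Y/Y_0)$ with $Y/Y_0$ moderate. Let $S$ be the set of $2m$ slots covered by a matching with $m$ pairs and non-zero coefficient. Restrict the slots in $S$ to $Y_0$. Every term in which $b_\mu$ occupies a slot of $S$ vanishes. By the maximality of $m$, the remaining matchings cover exactly $S$. By~\eqref{inj} we obtain a non-trivial relation with scalar coefficients
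\begin{equation}\label{perfect}
\sum_\mu c_\mu z_\mu=0
\end{equation}
in $\cc F(Y_0)$, where $\mu$ runs over the perfect matchings on $[2m]$. In $\cc F(Y_0)$ the $z_l$ still have infinite joint rank, by Lemma~\ref{perturb}, and their span is stable under $\tau$.

By Lemma~\ref{amitsur} there are successive contractions $\partial^1,\ldots,\partial^m$, starting from $\cc F(Y_0)$, such that the $mt$ elements $\partial^az_l$ are linearly independent. Let $B'$ be the subalgebra generated by them and the scalars in the last extension. Choose $\mu_0$ with $c_{\mu_0}\neq0$, and a set $I=\{i_1,\ldots,i_m\}$ containing one slot from each of its pairs. In~\eqref{perfect} contract the slot $i_a$ by $\partial^a$ for $a=1,\ldots,m$. A pair inside $I$ becomes a scalar, and a pair meeting $I$ once becomes an element of $B_1'$. So we get a relation of degree $m$ with coefficients in $B'$, in which every matching has at most $m/2$ pairs. By minimality all its coefficients vanish.

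The coefficient of the empty matching is the sum of the contracted terms $c_\mu z_\mu$ over those $\mu$ in which every pair meets $I$ once. In such a term the partner of $i_a$ carries $\partial^az_l$ or $\partial^a(\tau z_l)$, according as it is larger or smaller than $i_a$. The $z_l$ and the $\tau z_l$ are bases of the same space. Hence these terms, without their coefficients, are linearly independent. We get $c_{\mu_0}=0$, a contradiction.
\end{proof}

\section{The noetherianity theorem}\label{noeth}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $x_1,\ldots,x_r$ be the generators of degree two, and $y_1,\ldots,y_{r'}$ the other generators of positive degree. Each $y_j$ generates a subalgebra of exponential growth; in degree one this is automatic. For large $e$ the number $e!$ exceeds the number of generators of the component of degree $e\deg y_j$ of this subalgebra. Then $y_j$ has rank at most $e$ under every homomorphism from $E$ to a geometric domain.

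We verify the condition of Lemma~\ref{criterion}. Let $P_i$ be primes of $E$ and put $P=\lim P_i$. Embed $E/P_i$ in a geometric domain $R_i$ over a field $K_i$. The degreewise ultraproduct $R$ of the $R_i$ is a geometric domain over the ultraproduct $K$ of the $K_i$, and $P$ is the kernel of $E\to R$.

From the list $x_1,\tau x_1,\ldots,x_r,\tau x_r$ choose a maximal sublist $z_1,\ldots,z_t$ of infinite joint rank in $R$. For each remaining member $x_j'$ of the list there are $\alpha_{jl}\in K$ such that $x_j'-\sum_l\alpha_{jl}z_l$ has finite rank. Let $k'=k[a_{jl}]$ be a polynomial ring. Choosing representatives of the $\alpha_{jl}$ gives homomorphisms $E\otimes_kk'\to R_i$ whose ultraproduct sends $a_{jl}$ to $\alpha_{jl}$. Put
\[
w_j=x_j'-\sum_la_{jl}z_l\in E\otimes_kk'.
\]

Let $F$ be the free $k'$-algebra on symbols for the $y_j$ and the $w_j$. Let $Q_i$ and $Q$ be the kernels of $F\to R_i$ and $F\to R$, so that $Q=\lim Q_i$. Increase $e$ so that all $w_j$ have rank at most $e$ in $R$. This is witnessed by finitely many equations, so $Q_i\in Z_e$ for almost all $i$. The ring $k'$ is noetherian. By Theorem~\ref{uniform} and Lemma~\ref{criterion} we have $Q\subset Q_i$ for almost all $i$.

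Fix such an $i$, and let $f\in P$. Every member of our list is either some $z_l$ or some $w_j+\sum_la_{jl}z_l$. So in $E\otimes_kk'$ we can write $f=\sum_\mu b_\mu z_\mu$ with $b_\mu\in F$. Since $f$ vanishes in $R$, Proposition~\ref{independent} gives $b_\mu\in Q\subset Q_i$ for all $\mu$. Hence $f\in P_i$. Thus $P\subset P_i$ for almost all $i$, and $\Spec^\Sigma E$ is noetherian. So is its subspace $\Proj^\Sigma E$.
\end{proof}

\section{The Nullstellensatz}\label{null}

\begin{proof}[Proof of Theorem~\ref{B}]
(1). Suppose the ranks grow at most exponentially, and embed $E/P$ in a geometric domain. The counting argument at the start of Section~\ref{noeth} shows that the generators have finite rank. So $P$ is a Verlinde prime by Corollary~\ref{points}.

Conversely, let $P$ be a Verlinde prime. As in the proof of Lemma~\ref{level}, $E/P$ embeds in $H\otimes K$, where the rank of $H_n$ grows at most exponentially. The images of the generators have finitely many coordinates in $K$. The coordinates of an element of $(E/P)_n$ are polynomials of degree at most $n$ in these, with coefficients in $k$. This gives the required bound.

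(2). We show that $\Proj^\Sigma E$ contains a Verlinde prime if it is not empty. The assertion about a closed point $P$ follows by applying this to $E/P$. So does the last assertion: if $\Proj^\Sigma E$ is empty, then all generators of positive degree are nilpotent, and so $E_n=0$ for large $n$; the converse is clear.

Let $x_j$ be generators of positive degrees $d_j$. We use induction on $d=\max d_j$. We may assume that $E$ is a domain with $E_{\geq1}\neq0$, embedded in a geometric domain $R$. If all $x_j$ have finite rank, as is the case for $d=1$, we apply Corollary~\ref{points}. Otherwise Lemma~\ref{killed} gives a prime $Q$ of $\widehat R$ such that
\[
\rho=\max\{\,|I|/d_j\ :\ \partial_Ix_j\notin Q\,\}
\]
is positive. Put $S=\widehat R/Q$.

For an algebra $A$, let $A[\eta]$ be obtained by freely adjoining an element $\eta$ of degree one. Its elements of degree $n$ are uniquely of the form $\sum_{I\subset[n]}a_I\eta^I$, where $\eta$ is placed on each slot of $I$ and $a_I\in A$ on the rest. The formula $\varphi(x)=\sum_I(\partial_Ix)\eta^I$ defines a homomorphism $E\to S[\eta]$. By the choice of $\rho$, only terms with $|I|\leq\rho n$ occur in $\varphi(E_n)$. Keeping the terms with $|I|=\rho n$ therefore defines another homomorphism $\varphi':E\to S[\eta]$. It does not kill all the $x_j$.

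If $\rho=1$, then $\varphi'$ takes values in $S_0[\eta]$, which embeds in $\cc F(\one)$ over an algebraically closed field, and we are done. If $\rho<1$, let $A\subset S$ be the $k$-subalgebra generated by the $\partial_Ix_j$ with $|I|=\rho d_j$. These elements have degrees between $1$ and $d-1$, and they are not all zero. By induction some Verlinde point $A\to\cc F(X)$ does not kill all of them. Extend it to $A[\eta]\to\cc F(X\oplus\one)$ by sending $\eta$ to the projection onto $\one$. Terms with different $I$ go to different direct summands. So the composite with $\varphi':E\to A[\eta]$ is a Verlinde point that does not kill all the $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
If $E$ has exponential growth, then every prime is a Verlinde prime by Theorem~\ref{B}(1). So assume that $2$ is invertible. Let $P$ be a prime and $f\notin P$. Embed $E/P$ in a geometric domain $R$ over $K$, and let $F$ be the free $K$-algebra on the generators of $E$.

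The generators of degree two span a free $K\Sigma_2$-module $M\subset F_2$. Let $W\subset M$ consist of the elements of finite rank in $R$. By Maschke's theorem $W$ has a complement with a basis $z_1,\ldots,z_t$ such that $\tau z_l=\pm z_l$. Let $F'\subset F$ be generated by $W$ and the generators of degree different from two. Every element of $F$ is uniquely of the form $\sum b_\mu z_\mu$ with $b_\mu\in F'$. By Proposition~\ref{independent}, it vanishes in $R$ if and only if all $b_\mu$ lie in $Q=\Ker(F'\to R)$. By Corollary~\ref{points}, $Q$ is the kernel of a Verlinde point $F'\to\cc F(X)$.

Write a lift of $f$ in this form, and choose $\mu$ with $b_\mu\notin Q$. Let $U$ be the vector space with a basis vector $u_i$ for each slot $i$ covered by $\mu$. Send $z_l$ to the bilinear form on $U$ which has the same symmetry as $z_l$, takes the value $1$ at $(u_i,u_j)$ if $i<j$ is a pair of $\mu$ labelled $l$, and vanishes for all other $i\leq j$. We obtain a homomorphism $F\to\cc F(X\oplus U)$. It kills $\Ker(F\to R)$, so it induces a Verlinde point of $E/P$. Insert $u_i$ into each slot $i$ covered by $\mu$, and restrict the other slots to $X$. This takes $f$ to the image of $b_\mu$, which is not zero.
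\end{proof}

The counterexample rests on the following congruence.

\begin{lemma}\label{congruence}
Let $n\geq2$ and $S=\Psi\St_{n-1}\in\Ver_{p^n}$. Then $\dim\Hom(S^{\otimes p},\one)\equiv1\pmod p$.
\end{lemma}

\begin{proof}
For a Laurent polynomial $f=\sum f_wv^w$ put
\[
\phi(f)=\sum_{w\equiv0}f_w-\sum_{w\equiv2}f_w,
\]
the congruences being taken modulo $2p^n$. We claim that $\dim\Hom(\Psi T,\one)=\phi(\operatorname{ch}T)$ for every tilting module $T$. Let $T=T(i)$. If $i<p^n-1$, then by (V2) and (V3) the left side is $\dim\Hom_{SL_2}(T,K)$. Both sides then equal the multiplicity of $\Delta(0)$ in $T$. If $i\geq p^n-1$, then $\Psi T=0$, and $\operatorname{ch}T$ is divisible by $\operatorname{ch}\St_n$. The weights of $\St_n$ are invariant modulo $2p^n$ under adding $2$. So the right side vanishes as well.

Modulo $p$ the character of $\St_{n-1}^{\otimes p}$ is $\sum_wv^{pw}$, where $w$ runs over the weights of $\St_{n-1}$. Here $|pw|<p^n$. For odd $p$ the only contribution to $\phi$ is $+1$, from $w=0$. For $p=2$ all $w$ are odd, and the only contribution is $-1$, from $w=1$.
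\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Let $F$ be the free algebra on $\eta$ and $\theta$. It has a basis of placed products of $\eta$ and the elements $g\theta$, $g\in\Sigma_p$. Define a linear map $\lambda:F\to k$, multiplicative on placed products, by $\lambda(\eta)=1$ and
\[
\lambda(g\theta)=\begin{cases}1,&g(1)=1,\\0,&g(1)\neq1.\end{cases}
\]
Put $h=\sum_{\sigma\in C_p}\sigma\theta-\eta^p$. Each coset $gC_p$ contains exactly one permutation fixing $1$, so $\lambda(gh)=0$ for all $g$. The ideal generated by $h$ is spanned by placed products having some $gh$ as a factor. Hence $\lambda$ kills this ideal, while $\lambda(\eta^j)=1$ for all $j$. So $\eta$ is not nilpotent in $E$.

Suppose that $\eta:X\to\one$ is non-zero at some Verlinde point. By (V4) and (V5) we may assume $X\in\Ver_{p^n}$ with $n\geq2$. Let $S=\Psi\St_{n-1}$. The object $S^*\otimes S$ is projective, so its evaluation morphism factors through the epimorphism $\eta$. Pulling back, we may assume that $X=S^*\otimes S$ and that $\eta$ is the evaluation. Then $\cc F(X)_p=\End(S^{\otimes p})$, with $\Sigma_p$ acting by conjugation, and $\eta^p$ is the identity. The defining relation becomes
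\[
\mathrm{id}=\sum_{\sigma\in C_p}\sigma\theta\sigma^{-1}.
\]
Take traces on the vector space $\Hom(S^{\otimes p},\one)$. We find that its dimension is divisible by $p$, contrary to Lemma~\ref{congruence}.
\end{proof}

\appendix
\section{Facts about higher Verlinde categories}\label{app}

Let $K$ have characteristic $p$. We write $L(a)$, $\Delta(a)$ and $T(a)$ for the simple, Weyl and indecomposable tilting $SL_2$-modules of highest weight $a$. Put $V=L(1)$ and $\St_s=L(p^s-1)$. Simple and tilting modules are self-dual, and $\Hom(\Delta(a),K)=0$ for $a>0$.

\begin{itemize}
\item[(V1)] (See~\cite[II.10 and II.E]{Ja}.) Tilting modules are defined over $\bb F_p$ and are closed under tensor products. They have Weyl filtrations in which the factors of lowest highest weight are on top. The module $L(a)\otimes\St_s$ is tilting for $a<p^{s+1}$, by the tensor product formulas of Steinberg and Donkin. For $i\geq p^s-1$ the character of $T(i)$ is divisible by that of $\St_s$. The modules whose composition factors $L(a)$ all satisfy $a\equiv-1\pmod{p^s}$ form a sum of blocks.

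\item[(V2)] (See~\cite{BEO,Co1}.) The category $\Ver_{p^n}$ is a finite tensor category. It receives a full symmetric monoidal functor $\Psi$ from tilting modules, which kills exactly the morphisms factoring through sums of modules $T(i)$ with $i\geq p^n-1$. Its indecomposable projectives are the $\Psi T(i)$ with $p^{n-1}-1\leq i<p^n-1$.

\item[(V3)] (See~\cite{Ne}.) The functor $\Psi$ extends to an exact functor on the category $\cc A_n$ of $SL_2$-modules with weights less than $p^n-1$, compatibly with those tensor products that stay in $\cc A_n$. It identifies $\Ver_{p^n}$ with the Serre quotient of $\cc A_n$ by the simple modules $L(a)$ with $a\geq(p-1)p^{n-1}$. So the simple objects of $\Ver_{p^n}$ are the $L_a=\Psi L(a)$ with $0\leq a<(p-1)p^{n-1}$, and the block decompositions in (V1) descend to $\Ver_{p^n}$.

\item[(V4)] (See~\cite[Theorem~1.3 and Corollary~4.61]{BEO}.) If $a=\sum_{j=1}^na_jp^{n-j}$ in base $p$, then $L_a=\bigotimes_jL_{a_jp^{n-j}}$. For $m\leq n$, the category $\Ver_{p^m}$ is a tensor subcategory of $\Ver_{p^n}$ whose simple objects are the $L_{ap^{n-m}}$. By the classification of tensor subcategories, for $m<n$ every tensor subcategory with the same simple objects as $\Ver_{p^m}$ lies in $\Ver_{p^{m+1}}$.

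\item[(V5)] (See~\cite{BEO}.) For $j\geq2$ and $a_j\neq0$ the object $L_{a_jp^{n-j}}$ is self-dual and not invertible, so its square has length at least two. The square of $L_{a_1p^{n-1}}\in\Ver_p$ has length $\min(a_1+1,p-1-a_1)$. For odd $p$ the object $\Pi=L_{(p-2)p^{n-1}}$ generates a copy of $\sVec$, and tensoring with $\Pi$ replaces the digit $a_1$ by $p-2-a_1$.
\end{itemize}

\end{document}
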